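\documentclass[12pt]{amsart}

\usepackage{amsthm,amssymb,amsmath,amsfonts}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CG}{\mathfrak{C}}
\newcommand{\DG}{\mathfrak{D}}
\newcommand{\AG}{\mathfrak{A}}
\newcommand{\SG}{\mathfrak{S}}
\newcommand{\QG}{\mathfrak{Q}}
\newcommand{\ka}{\Bbbk}
\newcommand{\kka}{\overline{\Bbbk}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Char}{\operatorname{char}}
\newcommand{\ord}{\operatorname{ord}}

\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{definition}[equation]{Definition}

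\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\title{Unbounded quotients of rational surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\ka$ be a perfect field. We find all finite groups $G$ such that the quotients of $\ka$-rational surfaces by $G$ form a $\ka$-birationally unbounded class. We show that this happens if and only if at least one $\ka$-rational $G$-equivariant conic bundle has a non-$\ka$-rational quotient, and we express this condition explicitly in terms of $G$ and $\ka$. If $\ka(\sqrt{-1})$ has an extension of even degree, then a finite subgroup of $\PGL_2(\ka)$ has unbounded quotients exactly when its order is even. Over $\Q$ there are exactly $19$ groups with unbounded quotients, and exactly $20$ groups for which a field of invariants $\Q(x,y)^G$ can be non-rational.
\end{abstract}

\maketitle

\section{Introduction}

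Let $\ka$ be a perfect field, and let a finite group $G$ act faithfully on $\ka(x,y)$ by $\ka$-automorphisms. We ask how complicated the field of invariants $\ka(x,y)^G$ can be when the group is fixed and the action varies. Geometrically, $G$ acts on a $\ka$-rational surface $X$, and we are interested in the $\ka$-birational type of $X/G$.

Over an algebraically closed field the quotient is rational by Castelnuovo's criterion. Over other fields the quotients by a single group may fail to fit into any algebraic family.

\begin{definition}
\label{bounded}
A class of varieties over $\ka$ is \textit{$\ka$-birationally bounded} if one can find a morphism $\mathcal{X} \rightarrow \mathcal{S}$ of $\ka$-schemes of finite type whose fibres over the $\ka$-points of $\mathcal{S}$ represent all $\ka$-birational types in the class. Otherwise the class is \textit{$\ka$-birationally unbounded}.
\end{definition}

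Unbounded classes of quotients were found by A.\,Trepalin. Below $\xi_m$ is a primitive $m$-th root of unity and $\lambda_m = \xi_m + \xi_m^{-1}$.

\begin{theorem}[{\cite[Theorem 1.8]{Tr16}; see Remark \ref{misprint} for the first case}]
\label{known}
Assume that $\Char \ka = 0$, that $\ka$ contains a non-square, and that $G \subset \PGL_2(\ka)$. The quotients of $\ka$-rational conic bundles by $G$ are $\ka$-birationally unbounded provided that
\begin{itemize}
\item $G \cong \CG_{2m}$ and $\xi_{2m} \in \ka$; or
\item $G \cong \DG_{2m}$ and $\lambda_m \in \ka$; or
\item $G \cong \AG_4$ and $\sqrt{-1} \in \ka$; or
\item $G \cong \SG_4$ and one of $\sqrt{-1}$, $\sqrt{-2}$ lies in $\ka$; or
\item $G \cong \AG_5$ and $\sqrt{-1}, \sqrt{5} \in \ka$.
\end{itemize}
\end{theorem}

In the opposite direction, quotients of $\ka$-rational conic bundles by groups of odd order are $\ka$-rational in characteristic zero \cite[Section 5]{Tr16}. Trepalin later classified the groups that can give non-$\ka$-rational quotients of del Pezzo surfaces \cite{Tr19}, but these quotients are bounded. To our knowledge Theorem~\ref{known} has remained the strongest result on unboundedness. It gives only sufficient conditions, and it does not apply to groups that are not contained in $\PGL_2(\ka)$, to quadratically closed fields, or in positive characteristic.

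We give a necessary and sufficient condition, valid for every finite group and every perfect field. The order of the group may be divisible by the characteristic. Recall that a field is \textit{formally real} if $-1$ is not a sum of squares in it.

\begin{definition}
\label{admissible}
Let $\rho: G \rightarrow \PGL_2(\ka)$ be a homomorphism with kernel $G_F$ and image $G_B$, and put $n = |G_F|$. We call $\rho$ \textit{admissible} if it satisfies the following three conditions.
\begin{itemize}
\item[(A1)] The number $n$ is odd and invertible in $\ka$, the group $G_F$ is cyclic, and each element of $G$ either centralizes or inverts $G_F$.
\item[(A2)] One has $\lambda_n \in \ka$. Moreover, $\lambda_q \in \ka$ whenever $q$ is a power of a prime divisor of $n$ and $G$ has an element of order $q$.
\item[(A3)] The order of $G_B$ is even, and at least one of the following holds:
\begin{itemize}
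\item[(a)] $\ka(\sqrt{-1})$ has a finite extension of even degree, and $G_F$ is either trivial or not central in $G$;
\item[(b)] $\ka$ has a finite extension which is not formally real and does not contain $\xi_n$;
\item[(c)] some element centralizing $G_F$ maps to an involution whose fixed points on $\Pro^1_{\kka}$ are defined over a formally real extension of $\ka$.
\end{itemize}
\end{itemize}
\end{definition}

Conditions (A1) and (A2) are empty when $\rho$ is injective. Since the finite subgroups of $\PGL_2(\ka)$ are known (see \cite{Be10}, \cite{Fa}), one can list the groups having an admissible homomorphism over a given field. Our main result is the following.

\begin{theorem}
\label{main}
For a perfect field $\ka$ and a finite group $G$ the following are equivalent:
\begin{itemize}
\item[(i)] the class of quotients of $\ka$-rational surfaces by $G$ is $\ka$-birationally unbounded;
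\item[(ii)] there is a $\ka$-rational $G$-equivariant conic bundle $X$ such that $X/G$ is not $\ka$-rational;
\item[(iii)] there is an admissible homomorphism $G \rightarrow \PGL_2(\ka)$.
\end{itemize}
\end{theorem}

We deduce it from a more precise statement, in which the action on the base is prescribed.

\begin{theorem}
\label{mainrho}
Let $\ka$ be a perfect field, $G$ be a finite group and $\rho: G \rightarrow \PGL_2(\ka)$ be a homomorphism. Consider the quotients $X/G$, where $X \rightarrow \Pro^1_{\ka}$ is a $\ka$-rational conic bundle with a faithful action of $G$ inducing $\rho$ on the base.

If $\rho$ is not admissible, then all these quotients are $\ka$-rational. If $\rho$ is admissible, then they form a $\ka$-birationally unbounded class containing infinitely many stable $\ka$-birational types.
\end{theorem}

For the groups considered in Theorem \ref{known} the answer is short.

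\begin{corollary}
\label{PGL2}
Let $\ka$ be a perfect field and $G \subset \PGL_2(\ka)$ be a finite group. The quotients of $\ka$-rational surfaces by $G$ are $\ka$-birationally unbounded exactly in the following cases:
\begin{itemize}
\item $\ka(\sqrt{-1})$ has a finite extension of even degree, and $|G|$ is even;
\item $\ka$ is formally real, and $G$ is dihedral or cyclic of order $2$ modulo~$4$.
\end{itemize}
\end{corollary}

The first condition on $\ka$ holds for all number fields, all finite fields and all $p$-adic fields. It also holds for the quadratic and the solvable closures of $\Q$, where every element is a square. On the other hand, many groups with unbounded quotients do not act faithfully on $\Pro^1_{\ka}$.

\begin{corollary}
\label{lists}
\textup{(i)} The quotients of $\R$-rational surfaces by $G$ are $\R$-birationally unbounded if and only if $G \cong \CG_n \rtimes \DG_{2m}$, where $n$ is odd, $m \geqslant 1$, the group $\DG_{2m}$ acts on $\CG_n$ through $\{\pm 1\}$, and some reflection acts trivially.

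\textup{(ii)} The quotients of $\Q$-rational surfaces by $G$ are $\Q$-birationally unbounded if and only if $G$ is isomorphic to one of the groups
$$
H = \CG_2,\ \CG_4,\ \CG_6,\ \DG_4,\ \DG_6,\ \DG_8,\ \DG_{12},
$$
or to a direct or semidirect product $\CG_3 \rtimes H$ with $H$ in this list. There are $19$ such groups.
\end{corollary}

Together with the results of \cite{Tr19} on del Pezzo surfaces, Theorem~\ref{main} has the following consequence for fields of invariants.

\begin{corollary}
\label{invariants}
Let $\Char \ka = 0$, and assume that $G$ has no admissible homomorphism. Then $\ka(x,y)^G$ is purely transcendental over $\ka$ for every faithful action of $G$ in each of the following cases:
\begin{itemize}
\item $|G| > 8$;
\item $\ka(\sqrt{-1})$ has a finite extension of even degree and $G \not\cong \CG_3, \QG_8$.
\end{itemize}
For $\ka = \Q$, a finite group has a faithful action on $\Q(x,y)$ with non-rational field of invariants if and only if it is $\CG_3$ or one of the $19$ groups of Corollary \ref{lists}\,\textup{(ii)}.
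\end{corollary}

Instead of resolving the singularities of $X/G$, as is done in \cite{Tr16}, we work with the Brauer class of its generic fibre. Killing the residues of such a class by a base change is a standard approach to unirationality of conic bundles, due to Iskovskikh, Yanchevski\u{\i} and Mestre (see \cite{Bou} and the references there). From \cite[Proposition 5.1 and Example 6.1]{Tr16} we take the idea of placing singular fibres over points at which an element of the Galois group acts as an element of $G$.

The paper is organized as follows.

In Section 2 we collect facts about conic bundles, residues and boundedness.

In Section 3 we study the subgroup acting trivially on the base. This leads to conditions (A1) and (A2).

In Section 4 we compare the actions of $G$ and of the Galois group on the base. This leads to condition (A3).

In Section 5 we construct unbounded classes of quotients and prove Theorems \ref{main} and \ref{mainrho}.

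In Section 6 we prove the corollaries.

Our notation is as follows.

\begin{itemize}
\item $\ka$ is a perfect field, $\kka$ is its algebraic closure, $\Gamma = \Gal(\kka/\ka)$, and $\overline{X} = X \otimes \kka$;
\item $\CG_m$ is the cyclic group of order $m$;
\item $\DG_{2m} = \CG_m \rtimes \CG_2$ is the dihedral group of order $2m$, and its elements outside $\CG_m$ are called reflections; thus $\DG_2 \cong \CG_2$ and $\DG_4 \cong \CG_2^2$;
\item $\AG_m$ and $\SG_m$ are the alternating and symmetric groups, and $\QG_8$ is the quaternion group;
\item $\Z_2$ is the additive group of $2$-adic integers;
\item for an \'etale quadratic algebra $E$ over a field $F$ and $f \in F^*$, the symbol $(E,f) \in \Br(F)$ is the class of the conic $N_{E/F}(y) = f$.
\end{itemize}

\section{Preliminaries}

All actions of groups on surfaces are assumed to be faithful. A \textit{conic bundle} is a smooth projective surface with a morphism to a smooth curve whose fibres are reduced plane conics. It is \textit{$G$-equivariant} if $G$ acts on the surface and on the curve compatibly with the morphism.

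\begin{theorem}[{\cite{Isk79}; see also \cite[Theorems 5.13 and 5.14]{CS}}]
\label{MMP}
Any faithful action of a finite group $G$ on $\ka(x,y)$ over $\ka$ comes from a regular action on a del Pezzo surface or on a $G$-equivariant conic bundle.
\end{theorem}

The base of a $\ka$-rational conic bundle is $\Pro^1_{\ka}$ by L\"uroth's theorem, and we consider only this base.

Let $F = \ka(\Pro^1)$. For every closed point $p \in \Pro^1_{\ka}$ a class $\alpha \in \Br(F)$ has a residue $\partial_p \alpha$, which is a character of $\Gal(\kka/\ka(p))$. Since $\ka$ is perfect, residues are defined and have the following properties in every characteristic (see \cite[Chapter 6]{GS} and \cite[Chapter XII]{Se}).

\begin{itemize}
\item[(R1)] The class of an Azumaya algebra over the local ring of $p$ has zero residue at $p$. If a quadratic algebra $E$ is \'etale at $p$, then $\partial_p(E,f)$ is $v_p(f)$ times the character defined by the fibre of $E$ at~$p$.
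\item[(R2)] If a morphism $\pi: \Pro^1_{\ka} \rightarrow \Pro^1_{\ka}$ is \'etale at $p'$, then $\partial_{p'}(\pi^*\alpha)$ is the restriction of $\partial_{\pi(p')}\alpha$.
\item[(R3)] A class whose residues all vanish comes from $\Br(\ka)$.
\end{itemize}

A smooth conic $C$ over $F$ is determined by its class $\alpha = [C] \in \Br(F)$. It is the generic fibre of a relatively minimal conic bundle $Y_\alpha \rightarrow \Pro^1_{\ka}$. The singular fibres of $Y_\alpha$ lie over the points $p$ with $\partial_p \alpha \ne 0$, and $\partial_p\alpha$ describes the Galois action on the two components of the fibre. We denote by $m(\alpha)$ the number of singular fibres of $\overline{Y}_\alpha$, so that $K_{Y_\alpha}^2 = 8 - m(\alpha)$.

\begin{theorem}[{\cite[Chapter 4]{Isk96}, \cite[Corollary 2.10]{Tr16}}]
\label{ratcrit}
A minimal geometrically rational surface $Y$ is $\ka$-rational exactly when $Y(\ka) \ne \varnothing$ and $K_Y^2 \geqslant 5$. The surface $Y_\alpha$ is $\ka$-rational exactly when $Y_\alpha(\ka) \ne \varnothing$ and $m(\alpha) \leqslant 3$.
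\end{theorem}

\begin{lemma}
\label{line}
Let $\Omega$ be an algebraically closed field and $A \subset \PGL_2(\Omega)$ be a finite group.

\textup{(i)} Assume that $|A|$ is odd. If $|A|$ is invertible in $\Omega$, then $A$ is cyclic and diagonalizable. Otherwise $A$ has exactly one fixed point on $\Pro^1_\Omega$.

\textup{(ii)} The map $\Pro^1_\Omega \rightarrow \Pro^1_\Omega/A$ has at most three branch points, and at most two if $|A|$ is prime.
\end{lemma}

\begin{proof}
Assertion (i) is a part of the classification of finite subgroups, see \cite[Theorems B and C]{Fa}. The ramification divisor has degree $2|A| - 2$. Each branch point contributes at least $|A|/2$ to this degree, and at least $|A| - 1$ if $|A|$ is prime. This gives (ii).
\end{proof}

The next lemma is noted in \cite{Tr16} for characteristic zero.

\begin{lemma}
\label{DPbounded}
For a fixed finite group $G$ the quotients of del Pezzo surfaces by $G$ are $\ka$-birationally bounded.
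\end{lemma}

\begin{proof}
Let $X$ be a del Pezzo surface with an action of $G$. The divisor $-3K_X$ is very ample. Let $x_0, \ldots, x_r$ be a basis of its sections, where $r \leqslant 54$. The coefficients of the polynomial $\prod_{g \in G} \left( \sum u_i\, g(x_i) \right)$ in the variables $u_i$ define a morphism from $X$ to a projective space. The dimension of this space and the degree of the image are bounded in terms of $|G|$.

Put $y_i = x_i/x_0$. The function field $F \subset \ka(X)^G$ of the image is generated by the coefficients of
$$
\Psi = \prod_{g \in G} \Big( u_0 + \sum_{i \geqslant 1} u_i\, g(y_i) \Big).
$$
As a polynomial in $u_0$, it has the simple root $\theta = -\sum_{i \geqslant 1} u_i y_i$, and $y_i$ is the value of $(\partial \Psi/\partial u_i)/(\partial \Psi/\partial u_0)$ at $u_0 = \theta$. So $\theta$ generates $\ka(X)(u_1, \ldots, u_r)$ over $F(u_1, \ldots, u_r)$. Hence $[\ka(X):F] \leqslant |G|$ and $F = \ka(X)^G$. Finally, geometrically integral surfaces of bounded degree in a fixed projective space have only finitely many Hilbert polynomials, so they correspond to $\ka$-points of a scheme of finite type.
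\end{proof}

For a smooth projective geometrically rational surface $Y$ put
$$
\delta(Y) = \dim_{\mathbb{F}_2} H^1\left(\Gamma, \Pic \overline{Y}\right)[2].
$$
This is a stable $\ka$-birational invariant (see \cite{Man86} and \cite[\S 2.A]{CTS87}), and we extend it to singular surfaces by passing to a smooth projective model.

\begin{lemma}
\label{deltabounded}
The invariant $\delta$ is bounded on any $\ka$-birationally bounded class of geometrically rational surfaces.
\end{lemma}

\begin{proof}
For a $\Gamma$-lattice $\Lambda$ the group $H^1(\Gamma, \Lambda)[2]$ is a quotient of $(\Lambda/2\Lambda)^\Gamma$. Hence $\delta(Y) \leqslant \operatorname{rk} \Pic \overline{Y} = 10 - K_Y^2$.

Let $\mathcal{X} \rightarrow \mathcal{S}$ be as in Definition \ref{bounded}. By Noetherian induction we may assume that $\mathcal{S}$ is integral and may replace it by a dense open subset. So we may assume that all fibres are geometrically integral surfaces. The generic fibre has a smooth projective model over a finite purely inseparable extension of $\ka(\mathcal{S})$. After shrinking $\mathcal{S}$, this model spreads out to a smooth projective family over a finite radicial cover $\mathcal{S}' \rightarrow \mathcal{S}$, fibrewise birational to the pull-back of $\mathcal{X}$. As $\ka$ is perfect, every $\ka$-point of $\mathcal{S}$ lifts to $\mathcal{S}'$. The self-intersection of the canonical class is constant in the new family, and the lemma follows.
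\end{proof}

The following estimate is a special case of the usual computation of the Galois cohomology of a conic bundle (cf. \cite{KST89}).

\begin{lemma}
\label{deltalarge}
Let $\alpha$ be the class of a conic over $\ka(\Pro^1)$. Suppose that there are distinct closed points $p_1, \ldots, p_N$ and $\ka$-isomorphisms of their residue fields with one field $M$ which take all the residues $\partial_{p_i}\alpha$ to the same nontrivial character. Then $\delta(Y_\alpha) \geqslant N - 2$.
\end{lemma}

\begin{proof}
Let $P \subset \Pic \overline{Y}_\alpha$ be the subgroup generated by the components of the fibres. There are exact sequences of $\Gamma$-modules
$$
0 \rightarrow P \rightarrow \Pic \overline{Y}_\alpha \rightarrow \Z \rightarrow 0, \qquad
0 \rightarrow \Z \rightarrow P \rightarrow \bigoplus_{\partial_p\alpha \ne 0} \Lambda_p \rightarrow 0.
$$
In the second one $\Z$ is generated by the class of a fibre, and $\Lambda_p$ is induced from the rank one lattice on which $\Gal(\kka/\ka(p))$ acts through $\partial_p\alpha$. By Shapiro's lemma $H^1(\Gamma, \Lambda_p) = \Z/2\Z$. Since $H^1(\Gamma,\Z) = 0$, the group $H^1(\Gamma,P)$ is the kernel of the connecting map $\bigoplus_p \Z/2\Z \rightarrow H^2(\Gamma,\Z)$.

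The restriction of this map to the summand of $p$ depends only on the $\Gamma$-set of components over $p$ with its partition into pairs. So the restrictions for $p_1, \ldots, p_N$ coincide, and $\dim H^1(\Gamma,P) \geqslant N-1$. By the first sequence the kernel of $H^1(\Gamma,P) \rightarrow H^1(\Gamma, \Pic \overline{Y}_\alpha)$ is cyclic.
\end{proof}

\section{The action on fibres}

In Sections 3--5 we fix a homomorphism $\rho: G \rightarrow \PGL_2(\ka)$ with kernel $G_F$ of order $n$ and image $G_B$. We put
$$
B = \Pro^1_{\ka}, \qquad B_0 = B/G_B \cong \Pro^1_{\ka}, \qquad K = \ka(B), \qquad K_0 = \ka(B_0),
$$
and denote the quotient map by $\pi: B \rightarrow B_0$.

A \textit{$\rho$-conic} is a smooth conic $C$ over $K$ with a faithful action of $G$ compatible with the action on $K$ given by $\rho$. The generic fibre of a $G$-equivariant conic bundle $X \rightarrow B$ inducing $\rho$ is a $\rho$-conic. Conversely, each $\rho$-conic arises in this way, by equivariant resolution of singularities and the relative minimal model program.

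The curve $C/G_F$ is a smooth conic over $K$. It descends to the conic $C/G$ over $K_0$, whose class we denote by $\alpha(C) \in \Br(K_0)$. Thus $X/G$ is $\ka$-birationally equivalent to $Y_{\alpha(C)}$. In this section we study which classes $\alpha(C)$ occur. If $n = 1$, then the class of any conic $C_0$ over $K_0$ occurs, namely for $C = C_0 \otimes_{K_0} K$.

\begin{proposition}
\label{even}
If $n$ is even or is not invertible in $\ka$, then $m(\alpha(C)) \leqslant 3$ for every $\rho$-conic $C$. In particular, in this case $X/G$ is $\ka$-rational as soon as $X(\ka) \ne \varnothing$.
\end{proposition}

\begin{proof}
Let $n$ be even. The line bundle $\omega_{C/K}^{-n/2}$ has degree $n$ and carries a natural action of $G$. Over a separable closure of $K$, its sections whose zero divisors are fibres of $C \rightarrow C/G_F$ span a two-dimensional space. This description is canonical, so the space descends to a $G$-invariant subspace $V \subset H^0(C, \omega_{C/K}^{-n/2})$, and $C/G_F$ is equivariantly isomorphic to the projective line associated with $V$.

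The group $G_F$ acts trivially on this line. So it acts on $V$ by scalars, which are roots of unity in $K$ and therefore lie in $\ka^*$. Choosing lifts to $G$ of the elements of $G_B$, we get semilinear operators on $V$ that satisfy the relations of $G_B$ up to factors in $\ka^*$. Hence the class
$$
\alpha(C) \in \Br(K/K_0) = H^2(G_B, K^*)
$$
is represented by a cocycle with values in $\ka^*$. The corresponding crossed product is an Azumaya algebra outside the branch locus of $\pi$. Now $m(\alpha(C)) \leqslant 3$ by (R1) and Lemma \ref{line}\,(ii).

Let $n$ be odd and divisible by $\Char \ka$. By Lemma \ref{line}\,(i) the group $G_F$ fixes a unique geometric point of $C$. The underlying closed point is $G$-invariant and purely inseparable over $K$, so it has odd degree. Its image in $C/G_F$ descends to a closed point of odd degree on $C/G$. Thus $\alpha(C) = 0$.

The last assertion follows from Theorem \ref{ratcrit}, since a $\ka$-point on $X$ gives a $\ka$-point on $Y_{\alpha(C)}$ by the Lang--Nishimura lemma.
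\end{proof}

By Lemma \ref{line}\,(i) it remains to consider a cyclic group $G_F$ whose order $n > 1$ is odd and invertible in $\ka$. We need some notation. Suppose that (A1) holds and $\lambda_n \in \ka$. Define characters $\chi: G \rightarrow \{\pm 1\}$ and $\varepsilon: \Gamma \rightarrow \{\pm 1\}$ by
$$
g a g^{-1} = a^{\chi(g)} \quad (a \in G_F), \qquad \sigma(\xi_n) = \xi_n^{\varepsilon(\sigma)}.
$$
The character $\chi$ factors through $G_B$. Consider the \'etale quadratic algebras
$$
R = \ka[\xi]/(\xi^2 - \lambda_n \xi + 1), \qquad L = R \otimes_{\ka} K,
$$
and let $\tau$ be their involution $\xi \mapsto \xi^{-1}$. Extend the action of $G_B$ from $K$ to $L$ by $h(\xi) = \xi^{\chi(h)}$, and put $L_0 = L^{G_B}$. This is an \'etale quadratic algebra over $K_0$, and $L_0 \otimes_{K_0} K = L$.

\begin{proposition}
\label{necessary}
Let $n > 1$ be odd and invertible in $\ka$, and let $C$ be a $\rho$-conic. Then \textup{(A1)} and \textup{(A2)} hold, $\alpha(C) = (L_0,f)$ for some $f \in K_0^*$, and $[C] = \pi^*\alpha(C)$.
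\end{proposition}

\begin{proof}
The fixed scheme $Z \subset C$ of $G_F$ is $G$-invariant and \'etale of degree $2$ over $K$. A generator $a$ of $G_F$ acts on the cotangent lines along $Z$ by a function $\mu \in K[Z]$. For a suitable generator the two geometric values of $\mu$ are $\xi_n$ and $\xi_n^{-1}$. They are distinct, so $K[Z] = K[\mu]$. The trace $\lambda_n$ of $\mu$ lies in $K \cap \kka = \ka$.

If $gag^{-1} = a^r$, then $g(\mu) = \mu^r$. Since $g$ is $\ka$-linear, $\mu^r + \mu^{-r} = \lambda_n$, and so $r \equiv \pm 1 \pmod n$. This proves (A1) and identifies $K[Z]$ with $L$ equivariantly. The inclusion $Z \subset C$ now gives an $L_0$-point of $C/G$. Hence $\alpha(C) = (L_0,f)$ for some $f$.

The map $C \rightarrow C/G_F$ has odd degree, so one of these conics has a $K$-point if and only if the other does. Moreover, $K(C)$ splits $C/G_F$, so $[C/G_F] \in \{0, [C]\}$ by Witt's theorem. Therefore $[C] = [C/G_F] = \pi^*\alpha(C)$.

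It remains to check the second part of (A2). Let $g \in G$ have order $q$, a power of a prime $\ell$ dividing $n$, and put $d = \ord \rho(g)$. If $d = 1$, then $q$ divides $n$ and we are done. Let $d > 1$. Computing $\operatorname{tr}^2/\det$ for $\rho(g)$ we get $\lambda_d \in \ka$. So each element of $\Gamma$ raises $\xi_d$ to the power $\pm 1$, and the sign is determined by the action on $\xi_\ell$. Thus $\xi_d$ lies in $\ka' = \ka(\xi_n)$.

Extend the scalars to $\ka'$. Then $K$ becomes $\ka'(t)$, where $g(t) = \zeta t$ and $\zeta \in \ka'$ has order $d$. The scheme $Z$ splits into two points, and $g$ preserves each of them, having odd order. Let $y$ be a coordinate on the conic with its zero and pole at these points. Then $g(y) = c(t)y$ for some $c(t) \in \ka'(t)^*$. The element $g^d \in G_F$ multiplies $y$ by
$$
c(t)\, c(\zeta t) \cdots c(\zeta^{d-1}t),
$$
so this product is a root of unity of order $q/d$. It follows that $c$ has no zero or pole at $t = 0$ and that $c(0)^d$ has order $q/d$. If $q > d$, then $c(0)$ has order $q$, and if $q = d$, then $\zeta$ has order $q$. In both cases $\xi_q \in \ka'$. Since $[\ka':\ka] \leqslant 2$ and the group $(\Z/q\Z)^*$ is cyclic, $\Gamma$ acts on $\xi_q$ through $\{\pm 1\}$. Hence $\lambda_q \in \ka$.
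\end{proof}

There are no further restrictions, even if the extension of $G_B$ by $G_F$ does not split.

\begin{proposition}
\label{sufficient}
Let $n > 1$, and assume \textup{(A1)} and \textup{(A2)}. Then every class $(L_0,f)$, $f \in K_0^*$, is equal to $\alpha(C)$ for some $\rho$-conic $C$.
\end{proposition}

\begin{proof}
Put $T = \{u \in L^* \mid u\tau(u) = 1\}$. Sending a generator of $G_F$ to $\xi$ we get a $G_B$-equivariant embedding $\iota: G_F \rightarrow T$. Let $e \in H^2(G_B,G_F)$ be the class of the extension $G$. We first show that $\iota_* e = 0$ in $H^2(G_B,T)$.

This class is killed by $n$, so it is enough to consider its restriction to a Sylow $\ell$-subgroup $P \subset G_B$ for each prime $\ell$ dividing $n$. By Lemma~\ref{line}\,(i) the group $P$ is cyclic, and we may assume that its order $d$ is greater than $1$. Lift a generator of $P$ to an element $g \in G$ whose order $q$ is a power of $\ell$. The restriction of $\iota_* e$ is represented in $H^2(P,T) = T^P/N_P(T)$ by the element $\iota(g^d) \in T \cap R$ of order $q/d$.

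By (A2) the group $\Gamma$ acts on $\xi_q$ through $\{\pm 1\}$. Looking at $\xi_\ell$, we see that it acts through $\varepsilon$. Therefore $T \cap R$ contains an element of order $q$, whether $R$ is a field or not. The group $T \cap R$ embeds into $\kka^*$, so $\iota(g^d) = u^d$ for some $u \in T \cap R$. The group $P$ has odd order and thus acts trivially on $R$. Hence $\iota(g^d) = N_P(u)$, as required.

So the extension of $G_B$ by $T$ obtained from $G$ by means of $\iota$ splits. This gives a homomorphism $G \rightarrow T \rtimes G_B$ of the form $g \mapsto (c_g, \rho(g))$, where
$$
c_{gg'} = c_g \cdot g(c_{g'}), \qquad c_a = \iota(a) \quad \text{for } a \in G_F.
$$
The elements $c_g^n$ form a $1$-cocycle of $G_B$ in $L^*$. By Hilbert's Theorem 90 for $L = L_0 \otimes_{K_0} K$ there is $b \in L^*$ such that $c_g^n = b/g(b)$. Since $c_g \in T$, the element $f_0 = b\tau(b)$ lies in $K_0^*$.

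Now take any $f_1 \in K_0^*$. Extend the actions of $\tau$ and $G$ from $L$ to $L(y) = L \otimes_K K(y)$ by
$$
\tau(y) = f_1/y, \qquad g(y) = c_g y.
$$
These actions commute because $\tau(c_g) = c_g^{-1}$. The field $L(y)^\tau$ is the function field of the conic $C$ over $K$ with equation $N_{L/K}(y) = f_1$, and the action of $G$ makes $C$ a $\rho$-conic. The element $z = by^n$ is $G$-invariant, so $L(y)^{G_F} = L(z)$ and $L(y)^G = L_0(z)$. Also $z\tau(z) = f_0f_1^n$. Therefore $K(C)^G = L_0(z)^\tau$ is the function field of the conic with class
$$
\alpha(C) = (L_0, f_0f_1^n) = (L_0, f_0f_1).
$$
It remains to put $f_1 = f/f_0$.
\end{proof}

\section{The Galois action on the base}

In this section we assume (A1) and (A2). We look for points of $B_0$ at which $\alpha(C)$ can have a residue that disappears on $B$.

\begin{definition}
\label{pair}
Let $\sigma \in \Gamma$ topologically generate a pro-$2$-group, and let $h \in G_B$, $h \ne 1$. We call $(\sigma,h)$ a \textit{twisting pair} if
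\begin{itemize}
\item[(T1)] $\sigma x = hx$ for some point $x \in B(\kka)$ with trivial stabilizer in $G_B$;
\item[(T2)] either $n = 1$, or $\varepsilon(\sigma)\chi(h) = -1$.
\end{itemize}
\end{definition}

The actions of $\Gamma$ and $G_B$ commute, so $\sigma^j x = h^j x$ for all $j$. In particular, the order of $h$ is a power of $2$. Condition (T2) is explained by the next lemma.

\begin{lemma}
\label{fibreL}
Let $n > 1$, and let $x \in B(\kka)$ have trivial stabilizer. Then $L_0$ is \'etale at $\pi(x)$. If $\sigma \in \Gamma$ and $h \in G_B$ satisfy $\sigma x = hx$, then $\sigma$ permutes the two points of the fibre of $L_0$ over $\pi(x)$ with the sign $\varepsilon(\sigma)\chi(h)$.
\end{lemma}

\begin{proof}
Outside the branch locus of $\pi$ the algebra $L_0$ corresponds to the \'etale double cover $(B \times \operatorname{Spec} R)/G_B \rightarrow B_0$. Its fibre over $\pi(x)$ consists of the orbits of $(x, \xi_n^{\pm 1})$. The point $\sigma(x,\xi_n) = (hx, \xi_n^{\varepsilon(\sigma)})$ lies in the orbit of $(x, \xi_n^{\varepsilon(\sigma)\chi(h)})$.
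\end{proof}

\begin{proposition}
\label{pairexists}
Let $X \rightarrow B$ be a $\ka$-rational $G$-equivariant conic bundle inducing $\rho$. If $X/G$ is not $\ka$-rational, then there is a twisting pair.
\end{proposition}

\begin{proof}
Let $C$ be the generic fibre and $\alpha = \alpha(C)$. One has $[C] = \pi^*\alpha$, trivially for $n = 1$ and by Proposition \ref{necessary} for $n > 1$. The surface $Y_\alpha$ has a $\ka$-point, so Theorem \ref{ratcrit} gives $m(\alpha) \geqslant 4$ and $m(\pi^*\alpha) \leqslant 3$.

Let $b$ be the number of geometric branch points of $\pi$, and let $r$ be the number of the other geometric points of $B_0$ at which $\alpha$ has a nonzero residue. Suppose that $\pi^*\alpha$ has nonzero residues at all the preimages of these $r$ points. Then $r|G_B| \leqslant 3$. We apply Lemma \ref{line}\,(ii). If $|G_B| = 1$, then $r \leqslant 3$ and $b = 0$. If $|G_B|$ is $2$ or $3$, then $r \leqslant 1$ and $b \leqslant 2$. If $|G_B| \geqslant 4$, then $r = 0$ and $b \leqslant 3$. In each case $m(\alpha) \leqslant r + b \leqslant 3$, a contradiction.

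So by (R2) there is a point $x \in B(\kka)$ with trivial stabilizer such that the residue $\eta$ of $\alpha$ at $\pi(x)$ is a nontrivial quadratic character of $\Gal(\kka/\ka(\pi(x)))$ which is trivial on $\Gal(\kka/\ka(x))$. Choose an element $\sigma$ on which $\eta$ is nontrivial. Replacing $\sigma$ by its $2$-primary component, we may assume that it generates a pro-$2$-group. It fixes $\pi(x)$ and moves $x$, so $\sigma x = hx$ for some $h \ne 1$.

If $n > 1$, then $\alpha = (L_0,f)$ by Proposition \ref{necessary}. By (R1) the nontrivial character $\eta$ is the character of the fibre of $L_0$. Now (T2) follows from Lemma \ref{fibreL}.
\end{proof}

We will use twisted forms of $B$. Let $M \subset M'$ be algebraic extensions of $\ka$ such that $M'/M$ is cyclic of degree $\ord h$, and let $s$ generate $\Gal(M'/M)$. The semilinear automorphism $h^{-1}s$ of $B \otimes M'$ is a descent datum. It defines a smooth conic $B'$ over $M$ with
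\begin{equation}
\label{twist}
B'(M) = \{x \in B(M') \mid sx = hx\}.
\end{equation}
Since $\pi h = \pi$, the map $\pi$ descends to a morphism $\pi': B' \rightarrow B_0 \otimes M$ of degree $|G_B|$.

\begin{proposition}
\label{pairA3}
A twisting pair exists if and only if \textup{(A3)} holds.
\end{proposition}

\begin{proof}
By the Artin--Schreier theorem a nontrivial element of finite order in $\Gamma$ is an involution with real closed fixed field. Moreover, an algebraic extension of $\ka$ is formally real if and only if it is fixed by such an involution. In particular, the absolute Galois group of $\ka(\sqrt{-1})$ is torsion-free. Hence $\ka(\sqrt{-1})$ has a finite extension of even degree if and only if $\Gamma$ has a closed subgroup isomorphic to $\Z_2$.

Suppose that $\sigma$ generates such a subgroup. Its fixed field $M$ is perfect and has absolute Galois group $\Z_2$, so $M$ is infinite and $\Br(M) = 0$. Thus every smooth conic over $M$ has infinitely many $M$-points. By \eqref{twist}, condition (T1) holds for $\sigma$ and every element $h \in G_B$ whose order is a power of $2$.

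Assume (A3). In case (a) choose $\sigma$ generating $\Z_2$. If $n = 1$, then $(\sigma,h)$ is a twisting pair for any involution $h$. If $G_F$ is not central, then there is an element $h$ of $2$-power order with $\chi(h) = -1$, and $(\sigma^2,h)$ is a twisting pair.

In case (b) one has $n > 1$, and $\varepsilon$ is nontrivial on a torsion-free open subgroup of $\Gamma$. So there is an element $\sigma$ generating $\Z_2$ with $\varepsilon(\sigma) = -1$. For any involution $h \in G_B$ one of $(\sigma,h)$ and $(\sigma^2,h)$ is a twisting pair.

In case (c) let $h$ be the given involution. Choose a real closed field $\ka \subset M \subset \kka$ over which its fixed points are defined, and let $\sigma$ generate $\Gal(\kka/M)$. In a suitable coordinate over $M$ the involution is $t \mapsto -t$. Then (T1) holds for $x = u\sqrt{-1}$ with general $u \in M$. If $n > 1$, then $\varepsilon(\sigma) = -1$ and $\chi(h) = 1$, so (T2) holds too.

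Conversely, let $(\sigma,h)$ be a twisting pair, and let $M$ be the fixed field of $\sigma$. The order of $h$ is even, hence so is $|G_B|$. Suppose first that $\sigma$ generates $\Z_2$. Then (a) holds unless $n > 1$ and $\chi$ is trivial. In the latter case $\xi_n \notin M$ by (T2). The field $M$ is not formally real, so $-1$ is a sum of squares in a finite extension of $\ka$ contained in $M$. This gives (b).

Otherwise $\sigma$ has finite order. Then $M$ is real closed, and $\sigma$ and $h$ are involutions. If $n > 1$, then $\varepsilon(\sigma) = -1$, so $\chi(h) = 1$. Choose a coordinate over $M$ in which $h$ is $t \mapsto a/t$. The point $x$ in (T1) is not defined over $M$, so $x \ne 0, \infty$ and $a = x\sigma(x) > 0$. Thus the fixed points $\pm\sqrt{a}$ of $h$ are defined over $M$, and (c) holds.
\end{proof}

A single twisting pair produces as many suitable points as we wish.

\begin{lemma}
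\label{manypoints}
Let $(\sigma,h)$ be a twisting pair, $\Sigma \subset B(\kka)$ be a finite set and $N$ be a positive integer. There are finite extensions $\ka \subset M \subset M'$ and points $x_1, \ldots, x_N \in B(M') \setminus \Sigma$ with trivial stabilizers such that
\begin{itemize}
\item $M'/M$ is cyclic of degree $\ord h$, and $\xi_n \in M'$;
\item a generator $s$ of $\Gal(M'/M)$ satisfies $s(\xi_n) = \sigma(\xi_n)$ and $sx_i = hx_i$ for all $i$;
\item $\ka(\pi(x_i)) = M$ and $\ka(x_i) = M'$ for all $i$;
\item the closed points $p_i \in B_0$ underlying $\pi(x_i)$ are distinct.
\end{itemize}
\end{lemma}

\begin{proof}
We add to $\Sigma$ all points with nontrivial stabilizer. Let $x$ be as in (T1), and take a finite Galois extension $M''$ of $\ka$ containing $\ka(x)$ and $\xi_n$. Let $M \subset M''$ be the fixed field of $\sigma$, put $M' = M(x)$, and let $s$ be the restriction of $\sigma$ to $M'$. The extension $M''/M$ is cyclic, and $[M':M] = \ord h$ is even. Since $[M(\xi_n):M] \leqslant 2$, one has $\xi_n \in M'$.

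The conic $B'$ in \eqref{twist} has the $M$-point $x$, so $B' \cong \Pro^1_M$. We need sufficiently many $M$-points of $B'$ whose images under $\pi'$ generate $M$ over~$\ka$. The corresponding points of $B$ outside $\Sigma$ then generate $M'$, because their orbits under $s$ have length $\ord h$.

Let $\ka$ be infinite. Regard $\pi'$ as a nonconstant function in $M(t)$, and let $j_1, \ldots, j_r$ be the $\ka$-embeddings of $M$ into $\kka$. The points $(j_1(u), \ldots, j_r(u))$, $u \in M$, are Zariski dense in $\kka^r$. The condition that the values $j_\nu(\pi'(u))$ are finite and pairwise distinct is a nonempty open condition on this point. So it holds for infinitely many $u \in M$, and for each of them $\pi'(u)$ generates $M$.

Let $\ka$ be finite. As $[M':M]$ is a power of $2$, we may replace $M$ and $M'$ by their extensions of the same large odd degree. The set $\pi'(B'(M))$ has at least $|M|/|G_B|$ elements. Only $O(|M|^{1/2})$ of them are defined over proper subfields of $M$, and at most $[M:\ka]$ of them lie over one closed point of $B_0$. So there are enough points once $M$ is large.
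\end{proof}

\section{Construction of unbounded quotients}

In this section we prove Theorems \ref{main} and \ref{mainrho}. The main step is the following.

\begin{proposition}
\label{construction}
Let $\rho$ be admissible. For every even $N > 0$ there is a $\rho$-conic $C \cong \Pro^1_K$ such that $\delta(Y_{\alpha(C)}) \geqslant N - 2$.
\end{proposition}

By Proposition \ref{pairA3} there is a twisting pair $(\sigma,h)$. We treat the cases $n > 1$ and $n = 1$ separately.

\begin{proof}[Proof of Proposition \ref{construction} for $n > 1$]
Choose points $x_i$ and $p_i$ as in Lemma~\ref{manypoints}. All the $p_i$ have the same degree, so there is a function $f \in K_0^*$ with divisor $\sum_{i=1}^N (-1)^i p_i$. Each closed point of $B$ over $p_i$ has residue field isomorphic to $M' \ne \ka$. Hence, fixing $o \in B(\ka)$, we may scale $f$ so that $f(\pi(o)) = 1$. Put $\alpha = (L_0,f)$.

By (R1), Lemma \ref{fibreL} and (T2), the residue of $\alpha$ at $\pi(x_i)$ is the character of $\Gal(\kka/M)$ which factors through $\Gal(M'/M)$ and takes $s$ to $-1$. It does not depend on $i$, so $\delta(Y_\alpha) \geqslant N-2$ by Lemma \ref{deltalarge}.

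The class $\pi^*\alpha = (R \otimes K, f)$ can have residues only at points over the $p_i$. These residues vanish, since $\xi_n \in M'$ and so $R \otimes M'$ is split. By (R3) the class $\pi^*\alpha$ is constant, and its value at $o$ is $(R,1) = 0$. By Proposition \ref{sufficient} there is a $\rho$-conic $C$ with $\alpha(C) = \alpha$, and $[C] = \pi^*\alpha = 0$ by Proposition \ref{necessary}.
\end{proof}

For $n = 1$ we need a conic over $K_0$ which is split by $K$ and has prescribed residues at the points $p_i$. In \cite{Tr16} such a conic is built from a quadratic extension of $\ka$. In general neither $\ka$ has a quadratic extension nor $K/K_0$ a quadratic subextension; this is so for $G = \AG_5$ over a quadratically closed field. We use instead a variant of the classical conics $y_1^2 - cy_2^2 = \prod_j (w_j^2 - c)$, which split as soon as all the $w_j$ are adjoined (cf. \cite{KST89} for conic bundles with a prescribed splitting field).

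\begin{proof}[Proof of Proposition \ref{construction} for $n = 1$]
Here $G = G_B = \Gal(K/K_0)$. Raising $\sigma$ and $h$ to the same power, we may assume that $h$ is an involution.

The elements $w \in K$ with $w + h(w) = 1$ form an affine subspace of dimension $|G|/2$ over the infinite field $K_0$. It does not pass through $0$, so it is not contained in any of the linear subspaces $K^g$, $g \ne 1$, which have dimension at most $|G|/2$. Therefore we can choose such an element $w$ with trivial stabilizer in $G$. Put $v = w^2 - w$. Since
$$
g(v) - v = \big(g(w) - w\big)\big(g(w) - h(w)\big),
$$
the stabilizer of $v$ is $\langle h \rangle$. Let $v_1 = v, v_2, \ldots, v_r$ be the distinct conjugates of $v$, and write $v_j = w_j^2 - w_j$, where the $w_j$ are conjugates of $w = w_1$.

Apply Lemma \ref{manypoints}, taking for $\Sigma$ the set consisting of the poles of the $w_j$, the zeros of $w - h(w)$, and the zeros of $v_j - v$ for $j > 1$. Then $[M':M] = 2$. The value $\theta_i = w(x_i) \in M'$ satisfies
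$$
s(\theta_i) = w(hx_i) = 1 - \theta_i \ne \theta_i.
$$
Hence $v(x_i) \in M$, and $\theta^2 - \theta - v(x_i)$ is a separable irreducible polynomial over $M$ with splitting field $M'$.

Since $\ka(\pi(x_i)) = M$, the Chinese remainder theorem gives a function $c \in K_0$, regular at all the $p_i$, with $c(\pi(x_i)) = v(x_i)$. The map $\pi$ is \'etale at $x_i$. So, choosing $c$ suitably modulo the square of the maximal ideal of each $p_i$, we can also make $v - c$ have a simple zero at each $x_i$. Put
$$
E = K_0[\theta]/(\theta^2 - \theta - c), \qquad f = \prod_{j=1}^r (v_j - c) \in K_0, \qquad \alpha = (E,f).
$$
The algebra $E$ is \'etale at $p_i$ with fibre $M'$. By the choice of $\Sigma$ the factors of $f$ with $j > 1$ are units at $x_i$, so $f$ has a simple zero at $p_i$. By (R1) the residue of $\alpha$ at each $p_i$ is the character of $M'/M$. Thus $\delta(Y_\alpha) \geqslant N-2$ by Lemma \ref{deltalarge}.

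Over $K$ each factor $v_j - c = w_j^2 - w_j - c$ is the norm of $w_j - \theta \in E \otimes K$. Therefore $\pi^*\alpha = 0$. If $C_0$ is the conic with class $\alpha$, then $C = C_0 \otimes_{K_0} K$ is the required $\rho$-conic.
\end{proof}

Now we can prove the main theorems.

\begin{proof}[Proof of Theorem \ref{mainrho}]
Suppose that one of the quotients is not $\ka$-rational. By Proposition \ref{even} the number $n$ is odd and invertible in $\ka$. Conditions (A1) and (A2) hold, trivially for $n = 1$ and by Proposition \ref{necessary} for $n > 1$. Condition (A3) holds by Propositions \ref{pairexists} and \ref{pairA3}. So $\rho$ is admissible.

Conversely, let $\rho$ be admissible. The $\rho$-conics of Proposition \ref{construction} are the generic fibres of $G$-equivariant conic bundles birational to $\Pro^1_{\ka} \times \Pro^1_{\ka}$. The stable birational invariant $\delta$ takes arbitrarily large values on their quotients. By Lemma \ref{deltabounded} these quotients are $\ka$-birationally unbounded.
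\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Theorem \ref{mainrho} shows that (ii) implies (iii) and that (iii) implies (i). If (ii) fails, then by Theorem \ref{MMP} each quotient of a $\ka$-rational surface by $G$ is either $\ka$-rational or birational to a quotient of a del Pezzo surface by $G$. So (i) fails by Lemma \ref{DPbounded}.
\end{proof}

\begin{remark}
Conjugate subgroups of $\operatorname{Bir} \Pro^2_{\ka}$ have isomorphic fields of invariants. Hence a group with an admissible homomorphism gives infinitely many conjugacy classes of subgroups of $\operatorname{Bir} \Pro^2_{\ka}$, distinguished by their fields of invariants. This extends \cite[Corollary 1.10]{Tr16}.
\end{remark}

\section{Particular groups and fields}

In this section we prove the corollaries stated in the introduction. We need a few facts about a formally real field $\ka$. A finite subgroup of $\PGL_2(\ka)$ is cyclic or dihedral, and $\PGL_2(\ka)$ has an element of order $m$ if and only if $\lambda_m \in \ka$ (see \cite{Be10}). In this case $\DG_{2m}$ embeds into $\PGL_2(\ka)$ so that any prescribed reflection acts as $t \mapsto 1/t$, with fixed points $\pm 1$. For the generating rotation one can take $t \mapsto ((\lambda_m + 1)t - 1)/(t+1)$ if $m \geqslant 3$, as in \cite[Section 3]{Tr16}, and $t \mapsto -t$ if $m = 2$. On the other hand, a fixed point of an element of order $m \geqslant 3$ is never defined over a formally real field, since the derivative at this point is a primitive $m$-th root of unity.

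\begin{proof}[Proof of Corollary \ref{PGL2}]
A group of odd order has no admissible homomorphism. If $|G|$ is even and $\ka(\sqrt{-1})$ has a finite extension of even degree, then the inclusion $G \subset \PGL_2(\ka)$ is admissible by (a).

Suppose that $\ka(\sqrt{-1})$ has no such extension. Then (a) fails. So does (b), since it implies that $\Gamma$ contains $\Z_2$ (see the proof of Proposition~\ref{pairA3}). Only (c) remains, and it requires $\ka$ to be formally real. Let $\ka$ be formally real. If $G$ is dihedral, then the embedding described above is admissible. If $G \cong \CG_{2n}$ with $n$ odd, then the homomorphism onto the group generated by $t \mapsto 1/t$ is admissible. If $G \cong \CG_{4m}$ and $\rho$ has kernel of odd order, then the only involution in $G_B$ has the same fixed points as an element of order $4$, so (c) fails. It remains to apply Theorem \ref{main}.
\end{proof}

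\begin{remark}
\label{misprint}
In \cite[Theorem 1.8]{Tr16} the hypothesis for $\CG_{2m}$ is printed as $\xi_m \in \ka$, while the proof uses $\xi_{2m} \in \ka$. The difference matters for $m = 2$, since by Corollary \ref{PGL2} the quotients of $\R$-rational surfaces by $\CG_4$ are bounded.
\end{remark}

\begin{proof}[Proof of Corollary \ref{lists}]
(i) Over $\R$ condition (A2) always holds, and (a) and (b) never hold. For the groups listed, the projection to $\DG_{2m}$ followed by the embedding above is admissible.

Conversely, let $\rho$ be admissible, and let $h$ be the involution in (c). It is not a power of an element of order at least $3$ in $G_B$. So $G_B \cong \DG_{2m}$ is generated by $h$ and a reflection $h'$, where $h$ is also a reflection and $h' = h$ if $m = 1$. As $n$ is odd, $h$ and $h'$ lift to involutions $g$ and $g'$. An element of $\langle g,g' \rangle \cap G_F$ has odd order, so it is a power of $gg'$ and is inverted by $g$. It is also centralized by $g$, hence trivial. Thus $G = G_F \rtimes \langle g,g' \rangle$ has the required form.

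(ii) The seven groups $H$ are the finite subgroups of even order in $\PGL_2(\Q)$. By (A2) either $n = 1$, or $n = 3$ and $G$ has no element of order $9$. In the second case a Sylow $3$-subgroup of $G$ is $\CG_3$ or $\CG_3^2$. The extension then splits over a Sylow $3$-subgroup of $G_B$, so it splits. Conversely, the inclusion $H \subset \PGL_2(\Q)$ is admissible by (a), and the projection $\CG_3 \rtimes H \rightarrow H$ is admissible by (b), since $\xi_3 \notin \Q(\sqrt{-1})$.

Running through the characters $H \rightarrow \{\pm 1\}$, we get the following twelve groups in addition to the groups $H$:
\begin{gather*}
\CG_{12}, \quad \CG_3 \rtimes \CG_4, \quad \CG_2 \times \CG_6, \quad \CG_3 \times \CG_6, \quad \CG_3 \times \DG_6, \quad \CG_3^2 \rtimes \CG_2, \\
\CG_3 \times \DG_8, \quad \DG_{24}, \quad \CG_3 \rtimes \DG_8, \\
\CG_6 \times \DG_6, \quad (\CG_3 \times \CG_6) \rtimes \CG_2, \quad \DG_6 \times \DG_6.
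\end{gather*}
In the semidirect products the generators of $\CG_2$ and $\CG_4$ act by inversion, and $\DG_8$ acts with kernel $\DG_4$.
\end{proof}

To pass from boundedness to rationality we use the following part of Trepalin's classification.

\begin{theorem}[{\cite[Theorem 1.8]{Tr19}}]
\label{DPquotients}
Let $\Char \ka = 0$, and let a nontrivial finite group $G$ act on a del Pezzo surface $X$. Assume that $X/G$ has a smooth $\ka$-point and is not $\ka$-rational. Then $G$ is one of
$$
\CG_2,\ \CG_3,\ \CG_4,\ \CG_6,\ \DG_4,\ \DG_6,\ \DG_8,\ \QG_8.
$$
If $G \cong \QG_8$, then $K_X^2 = 2$ and any curve fixed pointwise by a nontrivial element of $G$ is elliptic.
\end{theorem}

Non-rational quotients of rational cubic surfaces by $\CG_3$ are also due to Trepalin (see \cite[Theorems 1.11 and 1.15]{Tr19}). We write down one over $\Q$ for completeness.

\begin{example}
\label{cubic}
Put $a = 2 - \xi_3$. This is a prime of $\Z[\xi_3]$ of norm $7$, not associated with $\bar{a}$. The function $f(z) = az^3 + \bar{a}\bar{z}^3$ is a cubic form on the two-dimensional $\Q$-vector space $\Q(\xi_3)$. Let $X \subset \Pro^3_{\Q}$ be the smooth cubic surface
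$$
9f(z) + 5f(w) = 0.
$$
It has the $\Q$-point $(z,w) = (1, \sqrt{-3})$, as $f(1) = 5$ and $f(\sqrt{-3}) = -9$. It contains the Galois-invariant triple of disjoint lines $(z,\bar{z}) = r(w,\bar{w})$, where $r^3 = -5/9$. Contracting them and applying Theorem \ref{ratcrit}, we see that $X$ is $\Q$-rational.

Let $\CG_3$ act by $(z,w) \mapsto (\xi_3 z, w)$. Over $\Q(\xi_3)$ the quotient map is given birationally by the invariants $U = az^2/\bar{z}$, $V = \bar{a}\bar{z}^2/z$, $w$ and $\bar{w}$. Writing $U = u + \sqrt{-3}\,v$ and $V = u - \sqrt{-3}\,v$, we get
$$
7f(z) = UV(U+V) = (u+v)^3 + (u-v)^3.
$$
So over $\Q(\xi_3)$ the quotient is birational to the diagonal cubic surface
$$
9x_0^3 + 9x_1^3 + 35a\,x_2^3 + 35\bar{a}\,x_3^3 = 0.
$$
By Segre's criterion (see \cite[\S 21]{Man86}), a surface $\sum a_ix_i^3 = 0$ over a field containing $\xi_3$ is minimal if no ratio $a_ia_j/(a_ka_l)$ with four distinct indices is a cube. Here the ratios are, up to inversion, $a/\bar{a}$ and $3^4/(5^2 \cdot 7^3)$, and they are not cubes in $\Q(\xi_3)$. By Theorem \ref{ratcrit} the quotient $X/\CG_3$ is not rational even over $\Q(\xi_3)$.
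\end{example}

\begin{proof}[Proof of Corollary \ref{invariants}]
Suppose that $G$ has no admissible homomorphism and that $\ka(x,y)^G$ is not purely transcendental. By Theorems \ref{MMP} and \ref{main} the action comes from a $\ka$-rational del Pezzo surface $X$. The $\ka$-points of $X/G$ are dense, so $G$ is one of the groups of Theorem \ref{DPquotients}. In particular, $|G| \leqslant 8$. All these groups except $\CG_3$ and $\QG_8$ are subgroups of even order in $\PGL_2(\Q)$. So they have admissible homomorphisms if $\ka(\sqrt{-1})$ has a finite extension of even degree. This proves the first assertion.

Let $\ka = \Q$. The $19$ groups have non-rational fields of invariants by Corollary \ref{lists}, and $\CG_3$ has one by Example \ref{cubic}. It remains to exclude $G \cong \QG_8$. By Theorem \ref{DPquotients}, in this case $K_X^2 = 2$ and $G$ does not contain the Geiser involution, which fixes a curve of genus $3$. Then $G$ acts faithfully on the three-dimensional $\Q$-vector space $H^0(X,-K_X)$. This is impossible, because a faithful real representation of $\QG_8$ has dimension at least $4$.
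\end{proof}

\end{document}
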